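\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\acw}{\operatorname{acw}}
\newcommand{\tcw}{\operatorname{tcw}}
\newcommand{\EDP}{\textsc{EDP}}
\newcommand{\EM}{\textsc{Exact Matching}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\RP}{\textsf{RP}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}\quad}

\title{Anchored Cut Width: The Tractability Frontier of Directed Edge Disjoint Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Treewidth determines exactly on which minor-closed classes \textsc{Vertex Disjoint Paths} is tractable. For \textsc{Edge Disjoint Paths} (\EDP), tree-cut width, edge-cut width and edge-treewidth each suffice for tractability, but none of them is necessary.

We introduce \emph{anchored cut width}, whose separators consist of one vertex and a few edges, and characterize it by five families of obstructions. Our main result is a dichotomy that covers every class closed under subdivisions and under either minors or immersions. If the class has bounded anchored cut width, then \EDP\ is solvable in randomized polynomial time, whether edges are directed or not. Otherwise, directed \EDP\ is \NP-complete. Four of the five families are also hard for undirected \EDP. The algorithm can be derandomized if and only if \EM\ is in \textsf{P}.
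\end{abstract}

\section{Introduction}
The success of treewidth rests on two facts: it leads to algorithms, and the grid theorem~\cite{RS} shows that one often cannot do without it. For instance, \textsc{Vertex Disjoint Paths} with arbitrarily many terminal pairs is polynomial-time solvable on classes of bounded treewidth~\cite{Sch} and \NP-complete on all other minor-closed classes~\cite{MP,RS}.

\textsc{Edge Disjoint Paths} (\EDP) behaves differently, as it is \NP-complete on series-parallel graphs~\cite{NVZ} and on the graphs $K_{3,n}$~\cite{FMS}. This has driven a search for the right analogue of treewidth for edge cuts. Undirected \EDP\ is in \textsf{XP}, but \textsf{W}[1]-hard~\cite{GO}, when parameterized by Wollan's tree-cut width~\cite{Wol}. Brand, Ceylan, Ganian, Hatschka and Korchemna~\cite{ECW} therefore asked what the algorithmic analogue of treewidth for edge cuts is, and proposed edge-cut width, which makes \EDP\ fixed-parameter tractable. Slim tree-cut width~\cite{GK} and edge-treewidth~\cite{MPST} do so as well. The problem is also polynomial-time solvable on graphs with a feedback vertex set of size one~\cite{GOR}, where all these parameters are unbounded. Each of these results gives a sufficient condition. Where does tractability end?

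\para{Contribution.}
We answer this question with \emph{anchored cut width}. Its decompositions represent the vertices by edge-disjoint subtrees of a tree, so that each tree edge describes a separator made of at most one vertex and a few edges. The parameter is bounded in all the tractable cases listed above.

Our first result is a grid theorem for it (Theorem~\ref{thm:structure}). A graph has large anchored cut width if and only if it contains a large member of one of five explicit families as a \emph{linked minor}, that is, by a model which is a minor and an immersion at once. The proof also computes a decomposition.

Next, we solve \EDP\ in randomized polynomial time on directed, undirected and mixed graphs of bounded anchored cut width (Theorem~\ref{thm:algo}). Randomness is only used to solve \EM, and this dependence is unavoidable (Proposition~\ref{pro:em}).

Our main result is that nothing more is tractable (Theorem~\ref{thm:main}). \emph{On every class of underlying graphs that is closed under linked minors and subdivisions, directed \EDP\ is in \RP\ if the class has bounded anchored cut width, and is \NP-complete otherwise.} This treats minor-closed and immersion-closed classes together. For undirected \EDP\ we prove the same dichotomy on all such classes that exclude some cycle with parallel edges. We do not settle the remaining undirected case.

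\para{Related Work.}
The closest algorithms are those of Ganian and Ordyniak~\cite{GO}, who count the edges used between the vertices of a bag, and of Ganian, Ordyniak and Ramanujan~\cite{GOR}, who combine subtrees by a matching. Our dynamic program uses both ideas, and performing them simultaneously is what leads to \EM. On the structural side, long paths of parallel edges occur in the work of Marx and Wollan on strong immersions~\cite{MW}, and DeVos et al.~\cite{DMMS} applied Gomory--Hu trees to excluded immersions. Lemma~\ref{lem:gap} is similar in spirit to Kurkofka's theorem on the unavoidable minors of infinitely edge-connected graphs~\cite{Kur}, although it does not use that theorem.

\section{Preliminaries}
Graphs are finite and loopless. They may have parallel edges, and contractions keep these. Other terminology follows~\cite{Die}. A parameter $\alpha$ \emph{dominates} $\beta$ if $\alpha$ is bounded by a function of $\beta$. In a \emph{mixed graph}, some edges are arcs and may only be traversed in one direction.

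\begin{center}
\fbox{\begin{minipage}{0.95\columnwidth}
\textsc{Edge Disjoint Paths} (\EDP)\\[4pt]
\begin{tabular}{lp{0.8\columnwidth}}
Input: & A mixed graph $G$ and a multiset $P$ of \emph{demands}, i.e., ordered pairs of distinct vertices called the source and the sink.\\
Question: & Are there pairwise edge-disjoint paths, one for each demand, leading from its source to its sink?
\end{tabular}
\end{minipage}}
\end{center}

Sources and sinks are \emph{terminals}. In \emph{directed} \EDP\ all edges are arcs, and in \emph{undirected} \EDP\ none is. Graph classes and parameters always refer to the underlying undirected graph.

\subsection{Linked Minors}
\begin{definition}
A graph $H$ is a \emph{linked minor} of $G$ if there are pairwise disjoint \emph{branch sets} $B_a\subseteq V(G)$ with \emph{roots} $r_a\in B_a$, for $a\in V(H)$, and pairwise edge-disjoint paths $W_e$, for $e=ab\in E(H)$, such that $W_e$ leads from $r_a$ to $r_b$, first through vertices of $B_a$ and then through vertices of $B_b$.
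\end{definition}

Composing models and shortening the resulting walks shows that this relation is transitive. Every topological minor is a linked minor, and every linked minor is both a minor and a strong immersion. We call a class \emph{closed} if it is closed under linked minors and under subdividing edges. Thus every minor-closed or immersion-closed class that is closed under subdivisions is closed.

\subsection{Tools}
Besides Menger's theorem, we use the following classical facts.
\begin{enumerate}
\item[(T1)] Graphs without the $t$-wall as a topological minor have treewidth at most a computable bound $w(t)$. Every planar graph of maximum degree three is a topological minor of all large walls~\cite{RS,Die}.
\item[(T2)] A $2$-connected graph containing a path of length $t^2$ contains a cycle of length at least $t$~\cite{Dir}.
\item[(T3)] If a family of subtrees of a tree has no $j$ disjoint members, then fewer than $j$ vertices meet all its members (see, e.g.,~\cite{Die}).
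\item[(T4)] For a connected graph $A$ with positive edge capacities, one can compute in polynomial time a \emph{Gomory--Hu tree}: a tree $R$ on $V(A)$ such that, for each $ss'\in E(R)$, the components of $R-ss'$ are the sides of a minimum $s$-$s'$ cut in $A$~\cite{GH}.
\end{enumerate}
\EM~\cite{PY} asks whether a graph with red and blue edges has a perfect matching with a prescribed number of red edges. It is in \RP~\cite{MVV}. Asking for a perfect matching of prescribed weight, with polynomially bounded integer weights, reduces to it by shifting the weights and replacing edges by paths.

\section{Anchored Cut Width}
\begin{definition}
An \emph{anchored decomposition} of $G$ is a tree $T$ together with non-empty, pairwise edge-disjoint subtrees $T_v$, for $v\in V(G)$. The \emph{bag} of a node $x$ is $\{v\mid x\in T_v\}$. An edge $uv$ of $G$ \emph{crosses} a tree edge $h$ if $T_u$ and $T_v$ lie in different components of $T-h$. A tree edge is \emph{bold} if at least two edges cross it, and \emph{thin} otherwise.

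The \emph{width} is the least $k$ such that every bag has at most $k$ vertices, every tree edge is crossed by at most $k$ edges, and every node is incident with at most $k$ bold tree edges. The \emph{anchored cut width} $\acw(G)$ is the minimum width of an anchored decomposition of $G$.
\end{definition}

A tree edge $h$ lies in at most one $T_v$, and then $v$ is its \emph{anchor}. Deleting the anchor and the edges crossing $h$ separates the vertices represented on the two sides of $h$.

\begin{proposition}
Anchored cut width dominates tree-cut width, slim tree-cut width, edge-cut width and edge-treewidth. Graphs with a feedback vertex set of size one have anchored cut width at most two.
\end{proposition}
\begin{proof}
A graph of tree-cut width $k$ has a tree-cut decomposition of width $k$ in which, at every node $x$, all but $2k+1$ child subtrees are left by at most two edges, all ending in the bag of $x$~\cite{GKS}. Start with $T_v$ being the node whose bag contains $v$. For each such child $y$ that is left by an edge, pick the end $v$ of that edge in the bag of $x$ and add $xy$ to $T_v$. This makes $xy$ thin, so $\acw\le 2\tcw+2$. Tree-cut width in turn dominates edge-cut width~\cite{ECW} and slim tree-cut width~\cite{GK}.

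Bounded edge-treewidth implies that the blocks have bounded degree and treewidth~\cite{MPST}, and hence bounded tree-cut width~\cite{Wol}. Decompositions of two graphs sharing one vertex $v$ can be joined by a new tree edge with anchor $v$, which nothing crosses. Finally, if $G-v$ is a forest, extend it to a tree $T$ and set $T_v=T$ and $T_u=\{u\}$ for $u\ne v$. \qed
\end{proof}

\begin{lemma}\label{lem:mono}
If $H$ is a linked minor of $G$ and $\acw(G)\le k$, then $\acw(H)\le 2k^2+k$.
\end{lemma}
\begin{proof}
Keep $T$, and let $T'_a$ be the component of $\bigcup_{v\in B_a}T_v$ that contains $T_{r_a}$. These subtrees are edge-disjoint, and no bag grows. Call $v\in B_a$ \emph{remote} if $T_v\not\subseteq T'_a$. In that case some tree edge between $T_v$ and $T_{r_a}$ has no anchor in $B_a$. Each $W_e$ through $v$ joins $v$ to $r_a$ inside $B_a$, so it contains an edge crossing this tree edge. Hence a remote vertex lies on at most $k$ paths $W_e$.

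If $e\in E(H)$ crosses $h$ in the new decomposition, then $W_e$ contains an edge that crossed $h$ before, or it contains the old anchor of $h$, which is then remote. So at most $2k$ edges cross $h$. At most $k^2$ paths $W_e$ meet a remote vertex in the old bag of a node $x$, and each edge crosses at most two tree edges at $x$. Thus at most $2k^2$ tree edges at $x$ become bold. \qed
\end{proof}

We now describe the obstructions. A \emph{bowtie} between two \emph{poles} $u,v$ is a vertex joined to each pole by two parallel edges. An \emph{H-gadget} is a pair of adjacent vertices, each joined to each pole by one edge. For $t\ge3$, the \emph{obstructions of order $t$} are:
\begin{enumerate}
\item the $t$-wall;
\item $K_{3,t}$, where we call the three vertices on one side poles;
\item $D_t$, consisting of two poles and $t$ bowties between them;
\item $H_t$, consisting of two poles and $t$ H-gadgets between them;
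\item the \emph{necklace} $N_t$, a cycle of length $t$ with every edge of multiplicity $t$.
\end{enumerate}
A cycle of length at least $t$ with all multiplicities at least $t$ has $N_t$ as a linked minor. A graph is \emph{$t$-tame} if no obstruction of order $t$ is a linked minor of it.

\begin{lemma}\label{lem:obs}
For every $k$ one can compute $t$ such that all graphs with $\acw\le k$ are $t$-tame.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mono}, it suffices to bound the order $t$ of an obstruction that has a decomposition of width $k$.

For walls we bound the treewidth. Subdivide each edge $uv$, and represent the new vertex by the shortest path in $T$ meeting $T_u$ and $T_v$. This gives a tree decomposition. In its torso at a node $x$, the original bag and the edges crossing bold tree edges at $x$ form a vertex cover. So all torsos, and hence the graph, have treewidth at most $k+k^2$.

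For the other families assume $t>k+1$. Two vertices that cannot be separated by deleting one other vertex and $k$ edges have intersecting subtrees. By the Helly property, one bag would contain all of $N_t$, which is impossible. Likewise, the bag of some node $x$ contains all poles of $K_{3,t}$, $D_t$ or $H_t$. Let $h$ join $x$ to a component $T'$ of $T-x$. If $T_z\subseteq T'$, then all edges from $z$ to poles other than the anchor cross $h$, so there are at most $k$ such $z$. Moreover, if the gadget of $z$ (just $z$ in the case of $K_{3,t}$) avoids the bag of $x$, then two of its edges cross $h$, so $h$ is bold. Hence $t\le k+k^2$. \qed
\end{proof}

\section{Computing Anchored Decompositions}
This section proves the converse of Lemma~\ref{lem:obs} in algorithmic form.

\begin{theorem}\label{thm:structure}
There are computable functions $f,g$ such that, given a $t$-tame graph $G$, an anchored decomposition of width at most $g(t)$ can be computed in time $f(t)\cdot|G|^{O(1)}$. In particular, a class has bounded anchored cut width if and only if all its members are $t$-tame for some common $t$.
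\end{theorem}

We first split the graph until many internally disjoint paths can only arise from parallel edges. We then show that parallel edges account for all high edge-connectivity, and read the decomposition off a Gomory--Hu tree. Fix $t$ and write \emph{tame} for $t$-tame. Let $c=2t^2$, let $\theta=2tc$, and let $M$ be the largest number of edges in an obstruction of order $t$.

\subsection{Links}
A \emph{link} of two vertices $u,v$ is either an edge $uv$, or a component of $G-\{u,v\}$ that is adjacent to both, taken with its edges to $u$ and $v$. A link is \emph{wide} if it contains two edge-disjoint $u$-$v$ paths, and \emph{narrow} otherwise.

\begin{lemma}\label{lem:links}
In a tame graph, any two vertices $u,v$ have fewer than $2t$ wide links, and each link contains fewer than $c$ internally disjoint $u$-$v$ paths.
\end{lemma}
\begin{proof}
Take two edge-disjoint $u$-$v$ paths in a wide link. If they share an inner vertex, they model a bowtie with this vertex as its root and the interior of the link as its branch set. Otherwise, adding a shortest connection between their interiors inside the component gives a subdivided H-gadget. So $2t$ wide links would give $D_t$ or $H_t$.

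Suppose a link contains $c$ internally disjoint $u$-$v$ paths. Extend their interiors to a spanning tree $S$ of the component, and consider the subtrees of $S$ that contain two of these interiors. If $2t$ of them were disjoint, a subgraph of $G$ would have $2t$ wide links. By (T3), a set $Z$ of at most $2t-1$ vertices meets them all. At least $c-(2t-1)>(2t-1)(t-1)$ interiors avoid $Z$, and they lie in distinct components of $S-Z$. Some $z\in Z$ is therefore adjacent to $t$ of these components. This gives a subdivided $K_{3,t}$ with poles $u,v,z$. \qed
\end{proof}

Call a graph \emph{lean} if no two vertices are joined by $\theta$ internally disjoint paths of length at least two.

\begin{lemma}\label{lem:split}
It suffices to prove Theorem~\ref{thm:structure} for connected lean graphs.
\end{lemma}
\begin{proof}
Components can be handled separately. Suppose $G$ is tame and connected, and $u,v$ witness that it is not lean. By Lemma~\ref{lem:links}, $u,v$ have at least two links, one of which is narrow and not a single edge. Deleting some edge $yy'$ splits this link into connected parts with vertex sets $U\ni u,y$ and $U'\ni v,y'$. By symmetry assume $U\neq\{u\}$. Then $y\ne u$, since the link has a connected interior and no edge $uv$.

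Let $G_1=G[U]+yu$ and $G_2=G-(U\setminus\{u\})+uy'$. Both are connected and smaller than $G$. Both are topological minors of $G$, where for $G_1$ we use the second link, and so they are tame. Decompose them recursively. In the first tree take the node of $T_u$ closest to $T_y$, and in the second the node of $T_u$ closest to $T_{y'}$. Join these nodes by a new tree edge with anchor $u$.

Only $yy'$ crosses the new tree edge, which is therefore thin. Elsewhere, $yy'$ crosses exactly the tree edges that $yu$ or $uy'$ crossed. So the width does not increase. As $|V(G_1)|+|V(G_2)|=|V(G)|+1$, there are at most $|V(G)|$ splits in total. \qed
\end{proof}

\subsection{Heavy Pairs}
A pair of vertices is \emph{heavy} if at least $M$ parallel edges join it. All other edges are \emph{light}. Let $F$ be the simple graph on $V(G)$ whose edges are the heavy pairs. A model of an obstruction has at most $M$ paths, so each path can be given its own edge between the vertices of a heavy pair. Consequently, \emph{adding edges to a heavy pair, or contracting it, preserves tameness}.

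\begin{lemma}\label{lem:gap}
There is $\lambda=\lambda(t)$ such that in a tame lean graph, vertices in different components of $F$ are joined by fewer than $\lambda$ edge-disjoint paths.
\end{lemma}
\begin{proof}
Let $U$ be a component of $F$ and $v\notin U$. Contract $U$ to a vertex $u$; the resulting graph $G^*$ is tame. Set
\[ m=\theta^t(M+\theta+\theta t)+1,\qquad \mu=tm^t,\qquad \lambda=mc\mu+t. \]

\para{Step 1: no vertex $x$ of $G^*$ has $m$ internally disjoint paths to $u$.}
Otherwise view $m$ such paths in $G$, and let the weight of $z\in U$ be the number of them ending in $z$. Each weight is less than $M+\theta$. Let $S$ be a minimal subtree of $F[U]$ containing all the ends. Every branch of $S$ at a vertex $z$ contains an end and so provides an $x$-$z$ path of length at least two. Since $G$ is lean, all degrees in $S$ are less than $\theta$.

Root $S$ at a vertex $z_0$ such that every component of $S-z_0$ has weight at most $m/2$. Call a vertex \emph{rich} if its subtree has weight at least $t$. If all rich vertices had depth less than $t-2$, there would be at most $\theta^t$ of them, and the total weight would be at most $\theta^t(M+\theta+\theta t)<m$. So there is a path $z_0,\dots,z_{t-2}$ in $S$ ending in a rich vertex. Delete its edges from $S$ and use the resulting components as branch sets. Those of $z_0$ and $z_{t-2}$ each have weight at least $t$. Take $x$ and the interiors of the $m$ paths as one more branch set. As all edges of $S$ are heavy pairs, we obtain a model of $N_t$ with roots $x,z_0,\dots,z_{t-2}$, a contradiction.

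\para{Step 2: isolating a part of the flow.}
Suppose $G^*$ has $\lambda$ edge-disjoint $u$-$v$ paths. Choose them with minimum total length, direct them towards $v$, and delete everything else. Their union is acyclic. Let $u,x_1,\dots,x_n=v$ be a topological order, and let $G_i$ be the undirected graph induced by $x_1,\dots,x_i$. Each path meets $G_i$ in a possibly empty segment that directly follows $u$, and so it meets at most one component of $G_i$.

Take the least $i$ such that some component $K$ of $G_i$ is met by at least $c\mu$ paths. Then $x_i\in K$. The components of $K-x_i$ and the edges $ux_i$ provide internally disjoint $u$-$x_i$ paths, so by Step~1 there are fewer than $m$ of them. Each accounts for fewer than $c\mu$ of our paths. Hence at least $t$ paths avoid $K$, and in particular $i<n$.

Contracting $x_{i+1},\dots,x_n$ into $v$ gives a linked minor, since each edge entering this set continues to $v$ inside the set along its own path. In this linked minor $K$ is the interior of a link of $u,v$. By Lemma~\ref{lem:links} and Menger's theorem, fewer than $c$ vertices of $K$ meet all paths through $K$. So some $x\in K$ lies on at least $\mu$ paths.

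\para{Step 3: finding a necklace.}
By Step~1 and Menger's theorem, the initial $u$-$x$ segments of these $\mu$ paths are met by fewer than $m$ objects, each an inner vertex or an edge $ux$. An edge lies on only one path, so some inner vertex lies on at least $\mu/m$ of the segments. Repeating this argument with that vertex and those segments, we find $t$ paths with common vertices $y_1,\dots,y_{t-2}\in K$, listed in topological order. Put $y_0=u$.

Let the branch set of $u$ be $\{u\}$. Let that of $y_j$ consist of the vertices of $K$ after $y_{j-1}$, up to and including $y_j$. Let that of $v$ consist of all remaining vertices. The $t$ paths just found and $t$ paths avoiding $K$ form a model of $N_t$ with roots $u,y_1,\dots,y_{t-2},v$, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:blocks}
There is $q=q(t)$ such that in a tame lean graph, every block of $F$ has at most $q$ vertices.
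\end{lemma}
\begin{proof}
Since $N_t$ is excluded, $F$ has no cycle of length at least $t$. By (T2), a $2$-connected block $Q$ has no path of length $t^2$. For $x\in Q$, take a minimal subtree of $Q-x$ containing all neighbors of $x$ in $Q$. As in Step~1 above, its degrees are less than $\theta$, so it has at most $\theta^{t^2}$ vertices. Thus $Q$ has bounded degree and bounded diameter. \qed
\end{proof}

\subsection{The Decomposition}
\begin{proof}[of Theorem~\ref{thm:structure}]
Let $G$ be connected, tame and lean. Form a graph $A$ from $V(G)$ and the light edges as follows. For each block $Q$ of $F$ with at least two vertices, add a vertex $z_Q$ and join it to every vertex of $Q$ by a \emph{spoke}. Then $A$ is connected and the spokes form a forest.

We have $\operatorname{tw}(A)\le 2w+1$, where $w=w(t)$ is given by (T1). Indeed, root each component of $F$, and let $Q^-$ be $Q$ without its vertex closest to the root. The sets $Q^-$ are disjoint and connected in $G$. It therefore suffices to add $z_Q$ to all bags meeting $Q^-$ in a tree decomposition of $G$.

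\para{Minimum cuts.}
Let $L=q\lambda$. Give spokes capacity $L$ and light edges capacity one. We claim that every minimum cut between two vertices of $A$ has at most one spoke and fewer than $L$ light edges. We also claim that it has no spoke if the two vertices lie in different trees of the spoke forest.

To see this, raise the multiplicity of every heavy pair of $G$ to at least $\lambda$. This keeps $G$ tame and lean and does not change $A$. By Lemma~\ref{lem:gap}, any two components of $F$ are separated by fewer than $\lambda$ edges, all of them light. This settles the case of different trees. Now consider a spoke $z_Qv$. Delete from $G$ all edges of the heavy pairs of $Q$. The vertices of $Q$ then lie in different components of what remains of $F$, so $v$ is separated from each other vertex of $Q$ by fewer than $\lambda$ edges, again all light. Intersecting the sides containing $v$ gives a cut of $A$ whose only spoke is $z_Qv$ and which has fewer than $L$ light edges. So a minimum cut between two vertices of the same tree has capacity less than $2L$. It must contain a spoke, and the claim follows.

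Compute a Gomory--Hu tree $R$ of $A$. \emph{Every spoke is an edge of $R$.} Otherwise, some spoke $e$ lies in the cuts of two tree edges $ss'$ and $ss''$. By the claim, $s,s',s''$ lie in one tree of the spoke forest, and $e$ is the only edge of this tree in either cut. The part of this tree beyond $e$, as seen from $s$, then lies both on the side of $s'$ and on the side of $s''$. But these sides are disjoint.

\para{Refining the nodes of $R$.}
For $s\in V(A)$, let $A_s$ arise from $A-s$ by contracting each component of $R-s$. Its vertices correspond to the edges of $R$ at $s$. Sides of minimum cuts are connected, so $A_s$ is a minor of $A$. It has treewidth at most $2w+1$ and maximum degree at most $L$.

We use the standard routing-tree construction~\cite{Bie}. Compute a tree decomposition of $A_s$ of that width~\cite{Bod}, on a tree $S_s$ of maximum degree three. After duplicating nodes, assign to each vertex of $A_s$ its own node, called its \emph{port}, whose bag contains it. If a tree edge separates the ports of two adjacent vertices, one of them lies in its adhesion set. Thus each tree edge separates the ends of at most $(2w+2)L$ edges. If $s=z_Q$, we additionally move the ports of the at most $q$ spokes to one common node. This raises the bound by at most $qL$.

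Obtain $T$ from the trees $S_s$ by joining, for each edge of $R$, its two ports. For $v\in V(G)$, let $T_v$ consist of $S_v$ and the joining edges of the spokes at $v$. These subtrees are edge-disjoint, bags have at most $q$ vertices, and $T$ has maximum degree at most $q+4$.

The subtrees of a heavy pair intersect, so its edges cross nothing. A light edge crossing a joining edge lies in the corresponding minimum cut. A light edge crossing an edge of $S_s$ is not incident with $s$, so it is an edge of $A_s$ whose ports are separated there. The width is therefore at most $(2w+2+q)L+4$. The last sentence of the theorem follows with Lemma~\ref{lem:obs}. \qed
\end{proof}

\section{Solving Edge Disjoint Paths}
\begin{theorem}\label{thm:algo}
For every $k$, \EDP\ on mixed graphs of anchored cut width at most $k$ can be solved in deterministic polynomial time with an oracle for \EM, and is in \RP.
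\end{theorem}
\begin{proof}
By Lemma~\ref{lem:obs} and Theorem~\ref{thm:structure} we may assume, after increasing $k$, that a rooted decomposition of width $k$ is given.

Give each undirected edge a reference orientation, and identify the demands with the unit vectors of $\mathbb{Z}^P$. The possible \emph{labels} of an edge are $0$ and $+d$ for $d\in P$, and also $-d$ if the edge is undirected. Let $b(v)$ be the sum of the demands with source $v$ minus the sum of those with sink $v$. A vertex set $Z$ is \emph{balanced} if the labels leaving $Z$ minus the labels entering $Z$ sum to $\sum_{v\in Z}b(v)$. Since an integral unit flow contains a path, the instance has a solution if and only if some labeling balances every vertex.

\para{Records.}
For a node $x$, let $Y_x$ be the set of vertices $v$ such that $T_v$ lies in the subtree rooted at $x$. Let $a_x$ be the anchor of the tree edge above $x$, if there is one, and let $E_x$ be the set of edges crossing that tree edge. Thus $E_x$ consists of the edges from $Y_x$ to vertices outside $Y_x\cup\{a_x\}$. A \emph{record} at $x$ is a labeling of $E_x$. It is \emph{valid} if it extends to a labeling of all edges incident with $Y_x$ that balances every vertex of $Y_x$. There are at most $(2|P|+1)^k$ records at each node, and we need to decide whether the empty record is valid at the root.

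Let $x$ be a node with bag $X$, and suppose that the valid records of its children, if any, are known. For $v\in X$, let $Z_v$ consist of $v$ and the sets $Y_y$ of all children $y$ with $a_y=v$. Call an edge \emph{inner} if, for some child $y$, it has an end in $Y_y$ and is not in $E_y$. Let $E^*$ be the set of all other edges incident with $Y_x$. It contains $E_x$ and every $E_y$, and no inner edge leaves a set $Z_v$. If all vertices of $Z_v\setminus\{v\}$ are balanced, then $v$ is balanced exactly when $Z_v$ is. Hence a record at $x$ is valid if and only if it extends to a labeling of $E^*$ such that
\begin{enumerate}
\item[(a)] its restriction to each $E_y$ is valid, and
\item[(b)] $Z_v$ is balanced for each $v\in X\setminus\{a_x\}$.
\end{enumerate}

Fix a record at $x$, and branch over the labels of the at most $k^2$ edges that cross bold tree edges to children. If $xy$ is thin and has no anchor, then at most one edge leaves $Y_y$. Its label is forced by the balance of $Y_y$, and we fix it too. Each demand occurs on at most two such edges, as it must have a terminal in $Y_y$. Discard the branch if the fixed labels conflict or violate (a).

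Call the remaining edges of $E^*$ \emph{undecided}. Such an edge $e$ has both ends in $\bigcup_v Z_v$. It lies in $E_y$ for at most two children $y$, and for these $E_y=\{e\}$. Let $\mathcal{L}(e)$ be the list of its labels that are valid for these children. Condition (a) now says that each undecided edge takes a label from its list.

\para{The lists.}
A demand is \emph{private} to $e$ if it has a terminal in $Y_y$ for a child $y$ with $E_y=\{e\}$. Each demand is private to at most two edges. Call a sign $\varepsilon$ \emph{open} for $e$ if $\varepsilon d\in\mathcal{L}(e)$ for some demand $d$ that is not private to $e$. In this case $0\in\mathcal{L}(e)$, and $\varepsilon d'\in\mathcal{L}(e)$ for \emph{every} $d'\in P$. Indeed, in a labeling that witnesses validity at $y$, the flow of $d$ is conserved at each vertex of $Y_y$. So we may replace $d$ throughout by $d'$ or by $0$.

A \emph{plan} does one of two things with each undecided edge $e$. It gives $e$ a label $\pm d\in\mathcal{L}(e)$ with $d$ private to $e$, or it \emph{releases} $e$, which requires $0\in\mathcal{L}(e)$. By the previous paragraph, the branch succeeds if and only if some plan can be \emph{completed}: we give each released edge the label $0$ or any label with an open sign, so that (b) holds.

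The \emph{class} of an undecided edge consists of its open signs and the sets $Z_v$ containing its tail and head. The \emph{type} of a demand $d$ under a plan lists the amounts by which the equations (b) fail in coordinate $d$ when released edges carry $0$. These amounts are at most $k^2+k+5$ in absolute value. So the numbers of classes and types depend only on $k$.

The \emph{profile} of a plan counts the released edges of each class and the demands of each type. There are polynomially many possible profiles, and whether a plan can be completed depends only on its profile. We decide this in polynomial time by processing the demands one by one and storing how many edges of each class have been used.

\para{Realizing a profile.}
It remains to test whether some plan has a given profile. Associate a unit vector with each class and each type. A way of putting a demand $d$ on its private edges, respecting the lists, is an \emph{option}. Its weight is the vector of the resulting type minus the vector of the type that $d$ has when it is put on neither edge. We build a graph with vector weights, where unspecified weights are zero.
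\begin{itemize}
\item There is a clique $C$ and a vertex for each undecided edge $e$. If $0\in\mathcal{L}(e)$, then $e$ is joined to all of $C$ by edges weighted with the vector of its class.
\item Each demand $d$ has a vertex $\gamma_d$ joined to all of $C$. Every option of $d$ that uses just one edge $e$ gives an edge $\gamma_de$ with the weight of that option.
\item If $d$ is private to two edges $e,e'$, we add vertices $\alpha_d,\beta_d$ and edges $\alpha_d\beta_d$ and $\beta_de'$. Every option that uses both edges gives an edge $\alpha_de$ with the weight of that option.
\end{itemize}
Let $C$ have as many vertices as the rest of the graph. In a perfect matching, the gadget of $d$ covers no edge-vertex, or one via $\gamma_d$, or both via $\alpha_d$ and $\beta_d$. Edge-vertices not covered by a gadget are matched into $C$. Hence every perfect matching describes a plan. Every plan arises in this way, since an even number of vertices remains in $C$. The weight of the matching is the profile minus a fixed vector. The dimension is bounded, so the vectors can be encoded as polynomially bounded integers, and one oracle call tests the profile.

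If the oracle is replaced by the \RP\ algorithm of~\cite{MVV}, every record we accept is still valid. After amplification, we accept all valid records with probability at least $1/2$. \qed
\end{proof}

The exponent must depend on $k$ unless \textsf{W}[1] has randomized fixed-parameter algorithms, by the hardness for tree-cut width~\cite{GO}. The oracle is needed as well.

\begin{proposition}\label{pro:em}
\EM\ reduces in polynomial time to undirected \EDP\ on graphs of anchored cut width at most four.
\end{proposition}
\begin{proof}
Let $H$ have $n$ vertices, none isolated, and let $r\le n/2$ be the required number of red edges. Subdivide each edge twice to get $H'$. Perfect matchings of $H'$ correspond to those of $H$, with a matched edge replaced by its two outer parts. Take the vertices of $H'$ and four new vertices $u,c_0,c_1,c_2$. Join each $v\in V(H')$ to $u$ by $\deg_{H'}(v)-1$ edges. Join it by one more edge to $c_0$, $c_1$ or $c_2$, according to whether it is original, subdivides a red edge, or subdivides a blue edge. Add $2r$ edges $c_0c_1$ and $n-2r$ edges $c_0c_2$. The demands are the edges of $H'$.

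All edges at $v\in V(H')$ are needed by demands with terminal $v$, so no path passes through $v$. The demands that avoid $u$ therefore form a perfect matching of $H'$. Such a matching can be routed exactly if it corresponds to at most $r$ red and at most $n/2-r$ blue edges. For the width, take a star with center bag $\{u,c_0,c_1,c_2\}$, one leaf for each $v$, and $T_u=T$. \qed
\end{proof}

\section{The Dichotomy}
\begin{theorem}\label{thm:main}
Let $\CC$ be a closed class.
\begin{enumerate}
\item If $\CC$ has bounded anchored cut width, then \EDP\ on $\CC$ is in \RP.
\item Otherwise, directed \EDP\ on $\CC$ is \NP-complete. If moreover some necklace is not in $\CC$, then undirected \EDP\ on $\CC$ is \NP-complete too.
\end{enumerate}
\end{theorem}

The first part is Theorem~\ref{thm:algo}. In the second part, Theorem~\ref{thm:structure} shows that $\CC$ contains arbitrarily large members of one obstruction family. Membership in \NP\ is clear, so the following three lemmas complete the proof.

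\subsection{Walls and $K_{3,t}$}
\begin{lemma}
Directed and undirected \EDP\ are \NP-hard on planar graphs of maximum degree three, and on subgraphs of the graphs $K_{3,t}$.
\end{lemma}
\begin{proof}
The undirected statements are known~\cite{MP,FMS}. Undirected \textsc{Vertex Disjoint Paths} is also \NP-hard on planar graphs of maximum degree three~\cite{MP}. In such an instance, replace each edge $uv$ by the usual gadget with arcs $ux,vx,xy,yu,yv$. Delete the arcs entering sources and those leaving sinks. Replace every other original vertex by a directed cycle, with one vertex for each incident arc in the order of the embedding. The result is planar and has maximum degree three. Its solutions correspond to edge-disjoint paths that pass through no terminal, and at maximum degree three these are vertex-disjoint.

Even, Itai and Shamir~\cite{EIS} proved the following timetable problem \NP-complete. We are given a bipartite graph of teachers and classes, and for each teacher a set of available hours from $\{1,2,3\}$. The task is to color the edges properly with hours available to their teachers. Take the hours as poles. Add arcs from each teacher to the available hours and from all hours to each class, and let the edges be the demands. Solutions are precisely the required colorings. \qed
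\end{proof}

\subsection{Bowties and H-Gadgets}
\begin{lemma}
Directed and undirected \EDP\ are \NP-hard on subdivisions of the graphs $D_t$, and on subdivisions of the graphs $H_t$.
\end{lemma}
\begin{proof}
Let $u,v$ be the poles. A gadget has edges $xu,xv,yu,yv$. In an H-gadget there is also an edge $xy$, and in a bowtie $x=y$. We use two variants.
\begin{itemize}
\item A \emph{sender} has $xu$ subdivided by $a$ and $xv$ subdivided by $b$, and has one source at each of $a,b,y$. Its arcs are $au,ax,bv,bx,xy,yu,yv$.
\item A \emph{receiver} has two sinks at $x$ and one at $y$. Its arcs are $ux,vx,uy,vy,yx$.
\end{itemize}
For undirected \EDP, ignore the orientations. Each gadget has four edges to the poles and needs three of them for its own terminals. So no path passes through a gadget or re-enters one, and each path uses exactly one pole.

A receiver permits exactly those choices of poles that are not all equal. A sender permits exactly those satisfying
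\[ a\text{ uses }v\ \Rightarrow\ y\text{ uses }u,\qquad b\text{ uses }u\ \Rightarrow\ y\text{ uses }v. \tag{$*$}\]
Indeed, if $a$ uses $v$ then $au$ is unusable, and if $b$ uses $u$ then $bv$ is unusable. Only one edge can be spared, so at most one of these events occurs, and the remaining three edges force $(*)$. Conversely, the four patterns $uvu$, $uvv$, $vvu$, $uuv$ for $(a,b,y)$ can all be routed along the arcs.

We reduce from \textsc{3-Sat} with exactly three literals per clause. Take a sender for each occurrence of a literal. It \emph{claims} that its literal is true if $y$ uses $u$, and that it is false otherwise. Take a receiver for each clause, with demands from the three corresponding sources $a$. One of them must use $v$, and by $(*)$ its literal is claimed true.

For each variable, let $\xi_1,\dots,\xi_j$ be the values of the variable claimed by its senders. For each $i$, cyclically, we enforce $\xi_i\lor\neg\xi_{i+1}$ by a receiver. It gets one demand from the pole $v$ and one from each of the two senders. That demand starts at $y$ if the disjunct has the same sign as the sender's literal, and at $b$ otherwise. Every source is now used exactly once. One of the two demands from the senders must use $u$, and then by $(*)$ its disjunct holds. So the claims agree and satisfy the formula.

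Conversely, given a satisfying assignment, route each $y$ accordingly. Let $b$ use $u$ exactly if its literal is false, and let $a$ use $v$ for exactly one true literal in each clause. Then $(*)$ holds and every receiver sees both poles. \qed
\end{proof}

\subsection{Necklaces}
\begin{lemma}\label{lem:ring}
Directed \EDP\ is \NP-hard on subdivisions of cycles with parallel edges.
\end{lemma}
\begin{proof}
We reduce from \textsc{3-Coloring} of a graph $H$ with at least one edge.

\para{A numerical problem.}
For each $z\in V(H)\cup E(H)$ take two symbols $z^0,z^1$, called a \emph{domino}, and take one further symbol $o$. Define a symmetric function $n$ on pairs of symbols. For distinct vertices $u,v$ set $n(v^0,v^1)=0$ and $n(u^1,v^0)=4$. For each edge $e=uv$, with its ends in a fixed order, set $n(e^0,e^1)=3$, $n(u^1,e^0)=0$ and $n(e^1,v^0)=1$. All other values are $6$. We ask for integers $y_a$, with $y_o=0$, such that
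\[ |y_a-y_{a'}|\le n(a,a')\ \text{ for all }a\ne a',\text{ with equality for dominoes.} \tag{$\dagger$}\]
A $3$-coloring gives a solution: use the colors $0,2,4$ as the values $y_{v^0}=y_{v^1}$, let $y_{e^0}=y_{u^0}$, and move by $3$ towards $y_{v^0}$ to get $y_{e^1}\in[-1,5]$. Conversely, the conditions for the pairs of the form $z^1,\bar z^0$ already imply that $H$ is $3$-colorable. They place the values of all vertices among five consecutive integers, with adjacent vertices differing by at least two.

\para{Orders.}
Let $\pi_0$ list $o$ and then all dominoes, each as $z^0z^1$. A \emph{step} cuts the current order into \emph{blocks} and reverses each block. The blocks are $\{o\}$, single dominoes, and at most one union of two neighboring dominoes. Reverse the order of the dominoes by adjacent swaps, and then restore it in the same way. After each swap, perform a step without a swap. This gives orders $\pi_0,\pi_1,\dots,\pi_\rho=\pi_0$, where $\rho\ge4$ is even and polynomially bounded. Indices are taken modulo $\rho$. All dominoes turn in every step, and any two are neighbors in two successive orders. So every pair $z^1,\bar z^0$ is consecutive in some $\pi_i$.

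\para{The instance.}
Write $\pi_1\pi_2\cdots\pi_\rho$ clockwise as a cyclic word, and let $(a,i)$ be the occurrence of $a$ in $\pi_i$. Cut each $\pi_i$ into the blocks of step $i$. Build a ring with one \emph{section} for each block, in this order, and with a \emph{hub} vertex between any two consecutive sections. Let $\sigma(a,i)$ be the section of $(a,i)$.

For any two consecutive letters $(a,i),(a',i')$ create a \emph{cell} of $2n(a,a')$ numbered \emph{main demands}. If $\sigma(a,i)=\sigma(a',i')$, they start inside that section, and otherwise at the hub between these two sections. In the same way, they end inside or between $\sigma(a,i+1)$ and $\sigma(a',i'+1)$.

If $a,a'$ are consecutive in a block, then in its section one cell of this pair starts and one ends. Match the $j$-th starting demand with the $j$-th ending demand. As the only exception, for dominoes in step~$1$ match it with the cyclically next one. For each match, add a vertex $s$ with arcs to both hubs of the section and a vertex $s'$ with arcs from both. The starting demand has source $s$, the ending demand has sink $s'$, and we add a \emph{coupling demand} $(s,s')$.

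Each demand has two \emph{regular routes}. For a main demand these run entirely clockwise or entirely counterclockwise. For a coupling demand they have length two. Send half a unit along every regular route, which puts exactly one unit on each arc at a vertex $s$ or $s'$. Between the two hubs of each section, add as many \emph{plain} arcs in each direction as this flow requires. These numbers are integers because all cells have even size. The underlying graph is a subgraph of a subdivided cycle with parallel edges, and the half-integral flow saturates every arc.

\para{Lengths.}
Fix a symbol $a$, and cut the ring at the sections $\sigma(a,i)$. Inside $\sigma(a,i)$, put $s$ on the counterclockwise side if its cell precedes $(a,i)$, and put $s'$ there if its cell precedes $(a,i-1)$. All other vertices inside the section go to the clockwise side. Since the block is reversed, coupled vertices $s,s'$ lie on opposite sides. Let $V_i$ be the part between the cuts $i$ and $i+1$. The main demands in the cells between $(a,i)$ and $(a,i+1)$, which we call a \emph{window}, lead from $V_i$ to $V_{i+1}$.

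Give \emph{forward} arcs, from $V_i$ to $V_{i+1}$, length $\rho-1$. Give \emph{backward} arcs, from $V_{i+1}$ to $V_i$, length $1$, and all other arcs length $0$. Every regular route is then a shortest path, of length at most $\rho-1$. Since the half-integral flow saturates all arcs, their total length equals the sum of the distances of all demands. Hence, for every $a$, \emph{any solution uses only shortest paths and uses all forward and backward arcs}. In particular, no path uses both a forward and a backward arc.

\para{From paths to numbers.}
We first show that a solution uses only regular routes. A path cannot pass through a vertex $s$ or $s'$, so its plain arcs all go the same way around the ring. If its first arc leaves some $s$ the other way, the next arc crosses the section of $s$ again. The two symbols of the cell of $s$ put $s$ on opposite sides. For one of them, the path therefore uses a forward and a backward arc, which is impossible. The same holds for the last arc. Main demands need a plain arc to pass a section of $o$, so their routes are regular. The only irregular possibility left for a coupling demand is to go around the whole ring. This crosses at least $\rho-1$ cuts of every symbol, although for one symbol its distance is $1$.

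A coupling demand leaves the same hub to both of its matched demands, so these travel in opposite directions. Following the matches of a domino once around the ring reverses the direction an even number of times and shifts the index by one. Hence all demands in a cell of a domino have the same direction.

All forward arcs from $V_i$ to $V_{i+1}$ are used, and coupling demands use as many of them as in the half-integral flow. So exactly half of the demands in each window go clockwise. Count a main demand as $+\frac12$ if it goes clockwise and as $-\frac12$ otherwise. Let $y_a$ be the sum over the cells between $(o,i)$ and $(a,i)$. This is an integer, and it does not depend on $i$ because all windows sum to zero. A cell between $a$ and $a'$ sums to $y_{a'}-y_a$. Thus $(\dagger)$ holds for all pairs that are consecutive in some $\pi_i$, and $H$ is $3$-colorable.

\para{From numbers to paths.}
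Given a solution of $(\dagger)$, choose for each ordered pair a set $J(a,a')\subseteq\{1,\dots,2n(a,a')\}$ of size $n(a,a')+y_{a'}-y_a$, such that $J(a',a)$ is its complement. In every cell where $a$ precedes $a'$, route the demands in $J(a,a')$ clockwise and the rest counterclockwise. For dominoes this set is empty or full, so matched demands always get opposite directions. Each coupling demand can therefore use the two arcs that remain at $s$ and $s'$.

The sum over each window telescopes to zero. So for every symbol, as many paths cross each of its cuts in each direction as in the half-integral flow. Every section contains such a cut, and hence the plain arcs suffice. \qed
\end{proof}

\section{Conclusion}
On closed classes, anchored cut width plays the same role for directed \EDP\ that treewidth plays for \textsc{Vertex Disjoint Paths} on minor-closed classes: it is characterized by explicit obstructions, it yields an algorithm, and every obstruction is hard. Unless $\NP=\RP$, no parameter can make the problem tractable on any further closed class.

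One case of the undirected classification remains open. Lemma~\ref{lem:ring} assigns different lengths to the two directions around the ring, and we do not know whether undirected \EDP\ is \NP-hard on subdivided necklaces. If it is, the condition on necklaces in Theorem~\ref{thm:main} can be dropped. It would also be interesting to determine exactly where, between edge-cut width and anchored cut width, fixed-parameter tractability is lost.

\begin{thebibliography}{99}
\bibitem{Bie} Bienstock, D.: On embedding graphs in trees. J. Comb. Theory B 49 (1990)
\bibitem{Bod} Bodlaender, H.L.: A linear-time algorithm for finding tree-decompositions of small treewidth. SIAM J. Comput. 25 (1996)
\bibitem{ECW} Brand, C., Ceylan, E., Ganian, R., Hatschka, C., Korchemna, V.: Edge-cut width: An algorithmically driven analogue of treewidth based on edge cuts. WG 2022. arXiv:2202.13661
\bibitem{DMMS} DeVos, M., McDonald, J., Mohar, B., Scheide, D.: A note on forbidding clique immersions. Electron. J. Comb. 20 (2013)
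\bibitem{Die} Diestel, R.: Graph Theory. Springer
\bibitem{Dir} Dirac, G.A.: Some theorems on abstract graphs. Proc. London Math. Soc. (3) 2 (1952)
\bibitem{EIS} Even, S., Itai, A., Shamir, A.: On the complexity of timetable and multicommodity flow problems. SIAM J. Comput. 5, 691--703 (1976)
\bibitem{FMS} Fleszar, K., Mnich, M., Spoerhase, J.: New algorithms for maximum disjoint paths based on tree-likeness. Math. Program. 171 (2018). arXiv:1603.01740
\bibitem{GKS} Ganian, R., Kim, E.J., Szeider, S.: Algorithmic applications of tree-cut width. MFCS 2015
\bibitem{GK} Ganian, R., Korchemna, V.: Slim tree-cut width. IPEC 2022. arXiv:2206.15091
\bibitem{GO} Ganian, R., Ordyniak, S.: The power of cut-based parameters for computing edge-disjoint paths. Algorithmica 83 (2021). arXiv:1808.03496
\bibitem{GOR} Ganian, R., Ordyniak, S., Ramanujan, M.S.: On structural parameterizations of the edge disjoint paths problem. Algorithmica 83 (2021). arXiv:1711.02076
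\bibitem{GH} Gomory, R.E., Hu, T.C.: Multi-terminal network flows. J. SIAM 9 (1961)
\bibitem{Kur} Kurkofka, J.: Every infinitely edge-connected graph contains the Farey graph or $T_{\aleph_0}*t$ as a minor. arXiv:2004.06710
\bibitem{MPST} Magne, L., Paul, C., Sharma, A., Thilikos, D.M.: Edge-treewidth: Algorithmic and combinatorial properties. arXiv:2112.07524
\bibitem{MW} Marx, D., Wollan, P.: Immersions in highly edge connected graphs. SIAM J. Discrete Math. 28 (2014)
\bibitem{MP} Middendorf, M., Pfeiffer, F.: On the complexity of the disjoint paths problem. Combinatorica 13, 97--107 (1993)
\bibitem{MVV} Mulmuley, K., Vazirani, U.V., Vazirani, V.V.: Matching is as easy as matrix inversion. Combinatorica 7 (1987)
\bibitem{NVZ} Nishizeki, T., Vygen, J., Zhou, X.: The edge-disjoint paths problem is NP-complete for series-parallel graphs. Discrete Appl. Math. 115 (2001)
\bibitem{PY} Papadimitriou, C.H., Yannakakis, M.: The complexity of restricted spanning tree problems. J. ACM 29 (1982)
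\bibitem{RS} Robertson, N., Seymour, P.D.: Graph minors. V. Excluding a planar graph. J. Comb. Theory B 41 (1986)
\bibitem{Sch} Scheffler, P.: A practical linear time algorithm for disjoint paths in graphs with bounded tree-width. Technical Report 396, TU Berlin (1994)
\bibitem{Wol} Wollan, P.: The structure of graphs not admitting a fixed immersion. J. Comb. Theory B 110 (2015)
\end{thebibliography}
\end{document}
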